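\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Joint Range of Hilberg Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Hilberg exponents are the upper and lower power-law rates of the mutual information between adjacent blocks of a stationary process, taken pointwise ($\gamma^\pm$) or in expectation ($\delta^\pm$). For ergodic sources over a finite alphabet with $\delta^->0$, D\k{e}bowski proved that $\gamma^\pm\le\delta^\pm\le\gamma^\pm+\epsilon$, where $\epsilon$ is the growth exponent of the variance-to-mean ratio. We determine all possible values of these five quantities. For every countable alphabet, the sum $\gamma^\pm+\epsilon$ can be replaced by $\max\{\gamma^\pm,\epsilon\}$, and in addition $\delta^+\le\epsilon+2$. There are no other nontrivial constraints: every admissible quintuple is attained by a stationary coding of an IID process, and by a binary one if its entries do not exceed $1$. For the borderline case we find the exact bounds on the relative variance that force the random and the expected exponents to agree.
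\end{abstract}

\section{Preliminaries and main results}
\label{secMain}

Hilberg \cite{Hilberg} suggested that the information shared by two neighboring blocks of a text in natural language increases as a power of their length. Such a law can be read as a statement about a typical text or as a statement about an average over texts. For the entropy rate of an ergodic source, the Shannon-McMillan-Breiman theorem says that the two readings agree. D\k{e}bowski \cite{D15} introduced Hilberg exponents to study the same question for mutual information, and obtained a partial analogue of that theorem. In this paper we find the exact relation between the two readings.

We work in the following setting.
\begin{enumerate}
\item The process $(X_i)_{i\in\mathbb{Z}}$ takes values in a countable alphabet $\mathbb{X}$ and has a stationary distribution $Q$. Its entropy may be infinite. We write $X_m^n=(X_i)_{m\le i\le n}$, and $T$ is the shift, $X_i\circ T=X_{i+1}$. The letter $Q$ also denotes the probability on any larger space used to construct the process.
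\item Logarithms are binary, $x_+=\max\{x,0\}$, and $\log^+x=\log(1+x_+)$. The pointwise mutual information between blocks is
  \[
    I(n)=-\log Q(X_{-n+1}^0)-\log Q(X_1^n)+\log Q(X_{-n+1}^n).
  \]
  Its expectation is $\mu(n)\in[0,\infty]$ and its variance is $\sigma^2(n)$. If $I(n)$ is not square integrable, any quotient with numerator $\sigma^2(n)$ is read as $\infty$.
\end{enumerate}

\begin{definition}[Hilberg exponents \cite{D15}]
  The upper random exponent, the upper expected exponent, and the dispersion exponent are
  \begin{gather*}
    \gamma^+=\limsup_{n\to\infty}\frac{\log^+I(n)}{\log n},
    \qquad
    \delta^+=\limsup_{n\to\infty}\frac{\log^+\mu(n)}{\log n},
    \\
    \epsilon=\limsup_{n\to\infty}
    \frac{\log^+[\sigma^2(n)/(1+\mu(n))]}{\log n}.
  \end{gather*}
  The lower exponents $\gamma^-$ and $\delta^-$ are obtained by using $\liminf$ instead.
\end{definition}
In \cite{D15}, $\epsilon$ is defined for $\delta^->0$ only, with $\mu(n)$ in place of $1+\mu(n)$. In that case the two definitions agree.

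The main theorem of \cite{D15} states that, for an ergodic measure over a finite alphabet, $\gamma^\pm$ are almost surely constant and
\begin{align}
  \label{Old}
  \gamma^\pm\le\delta^\pm\le\gamma^\pm+\epsilon,
\end{align}
where the right inequalities assume $\delta^->0$. That paper leaves open whether $\gamma^\pm$ can differ from $\delta^\pm$. The closest later result concerns nonnegative sequences with $J_{n+1}\ge\max\{J_n,J_n\circ T\}$ on an ergodic system \cite[Section 8.1]{D21}, \cite[Section 5]{D23}. The upper exponent of such a sequence is constant and lies between the exponents of its median and of its mean. It equals the latter if $\limsup_n\Var J_n/(\E J_n)^2<1$. This result does not treat lower exponents, and $I(n)$ need not be monotone in the required sense.

Our first theorem replaces the sum in (\ref{Old}) with a maximum, removes the assumptions on the alphabet and on $\delta^-$, and adds one more inequality.

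\begin{theorem}
  \label{thmBounds}
  Let $Q$ be a stationary measure over a countable alphabet. Then $\gamma^\pm\circ T=\gamma^\pm$ almost surely, so $\gamma^\pm$ are almost surely constant if $Q$ is ergodic. With or without ergodicity, we have almost surely
  \begin{gather}
    \label{Max}
    \gamma^+\le\delta^+\le\max\{\gamma^+,\epsilon\},
    \qquad
    \gamma^-\le\delta^-\le\max\{\gamma^-,\epsilon\},
    \\
    \label{Two}
    \delta^+\le\epsilon+2.
  \end{gather}
  If the alphabet is finite, then also $\delta^+\le1$ and $\epsilon\le1$.
\end{theorem}

Our principal result is that this list of constraints is complete. By a \emph{B-process} we mean a stationary coding of an IID process. Every B-process is mixing, hence ergodic.

\begin{theorem}
  \label{thmRange}
  Let numbers $g^-,g^+,d^-,d^+,e^*\in[0,\infty]$ satisfy
  \begin{align}
    \label{Admissible}
    g^-\le g^+,\qquad d^-\le d^+\le e^*+2,\qquad
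    g^\pm\le d^\pm\le\max\{g^\pm,e^*\}.
  \end{align}
  Then there is a B-process over a countable alphabet with $\gamma^\pm=g^\pm$ almost surely, $\delta^\pm=d^\pm$, and $\epsilon=e^*$. If $d^+\le1$ and $e^*\le1$, the process can be chosen binary.
\end{theorem}

Thus (\ref{Admissible}) describes the joint range of the five exponents for ergodic sources over countable alphabets. Its intersection with $[0,1]^5$ is the range for any finite alphabet with at least two symbols. For instance, some mixing binary process has $\gamma^\pm=0$ and $\delta^\pm=1$.

By Theorems \ref{thmBounds} and \ref{thmRange}, equality $\gamma^\pm=\delta^\pm$ is forced if $\epsilon<\delta^\pm$, while it may fail already for $\epsilon=\delta^\pm$. To resolve this borderline we use the relative variance
\[
  v(n)=\frac{\sigma^2(n)}{(1+\mu(n))^2}.
\]
On this finer scale, the upper and the lower exponents have different thresholds.

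\begin{theorem}
  \label{thmCritical}
  Let $u(n)>0$ be a monotone sequence with $\log u(n)=o(\log n)$. Consider the ergodic measures over countable alphabets with $v(n)=O(u(n))$.
  \begin{enumerate}
  \item[(i)] All of them satisfy $\gamma^+=\delta^+$ if and only if $u$ is bounded.
  \item[(ii)] All of them satisfy $\gamma^-=\delta^-$ if and only if $\sum_{n\ge2}u(n)/(n\log n)<\infty$.
  \end{enumerate}
  In both cases the counterexamples can be chosen to be binary B-processes.
\end{theorem}

The proof of (\ref{Old}) in \cite{D15} passes through Kolmogorov complexity. We keep its ideas of approximate monotonicity and approximate shift invariance, but apply them directly to information densities, where the size of the alphabet plays no role. The main work lies in the converse results. They require mixing sources for which the mean, the variance, and the almost sure behavior of $I(n)$ can be prescribed at the same time. Like the Santa Fe processes \cite{D12}, our sources repeatedly quote slowly changing random bits. We group these bits into tables, one for each scale, and give each table a random switch. Tables that are always on determine $\gamma^\pm$. Tables that are rarely on affect only the moments of $I(n)$.

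Section \ref{secDensity} collects facts about information densities. Section \ref{secBounds} proves Theorem \ref{thmBounds}. The sources are constructed in Section \ref{secSources}, and Section \ref{secEvaluation} evaluates their exponents, proving Theorems \ref{thmRange} and \ref{thmCritical}.

\section{Information density}
\label{secDensity}

For discrete random variables $A$, $B$, and $F$, put
\[
  h(A|F)=-\log Q(A|F),\qquad i(A;B|F)=h(A|F)-h(A|B,F).
\]
A constant $F$ is omitted, so that $I(n)=i(X_{-n+1}^0;X_1^n)$. The density $i(A;B|F)$ is symmetric in $A$ and $B$, does not exceed $h(A|F)$, and obeys the chain rule $i(A,A';B|F)=i(A;B|F)+i(A';B|A,F)$. Throughout, $C$ denotes a constant that may change from line to line, and $\norm{\cdot}_r$ is the $L^r$ norm.

The first lemma is a standard variant of Barron's inequality \cite[Theorem 3.1]{Barron}.

\begin{lemma}
  \label{lemTail}
  Let $s\ge0$ and $r\ge1$.
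  \begin{enumerate}
  \item[(i)] We have $Q(i(A;B|F)\le-s)\le2^{-s}$.
  \item[(ii)] If $S$ takes at most $2^L$ values, then $Q(h(S|F)\ge L+s)\le2^{-s}$ and
    \[
      \norm{i(A;B)-i(A;B|S)}_r\le C_r(L+1),
    \]
    where $C_r$ depends only on $r$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Summation over the possible values gives $\E2^{-i(A;B|F)}\le1$ and $\E2^{h(S|F)}\le2^L$. The Markov inequality yields both tail bounds. The last claim follows by applying the second of them to each term of
  \[
    i(A;B)-i(A;B|S)=h(S)-h(S|A)-h(S|B)+h(S|A,B).\qedhere
  \]
\end{proof}

In particular, all moments of the negative part of $I(n)$ are bounded in $n$, and $\E I(n)_+\le\mu(n)+2$. The next lemma is the counterpart of \cite[Lemmas 2 and 3]{D15}.

\begin{lemma}
  \label{lemMonotone}
  Almost surely, for all large $n$ and all $m\le n$,
  \[
    I(n)\ge I(m)-6\log n.
  \]
  Hence $\gamma^\pm$ are almost surely unchanged if $n$ is restricted to powers of two.
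\end{lemma}
\begin{proof}
  By the chain rule,
  \begin{align}
    \label{Increment}
    I(n)-I(m)=i(X_{-n+1}^{-m};X_1^m|X_{-m+1}^0)+i(X_{m+1}^n;X_{-n+1}^0|X_1^m).
  \end{align}
  Each term is below $-3\log n$ with probability at most $n^{-3}$. We sum over $m\le n$ and apply the Borel-Cantelli lemma. For large $j$ and $2^j\le n\le2^{j+1}$ this gives $I(2^j)-6(j+1)\le I(n)\le I(2^{j+1})+6(j+1)$, which implies the second claim.
\end{proof}

\section{Bounds for an arbitrary measure}
\label{secBounds}

We begin with two conditions under which the random exponents reach the expected ones. They serve for both Theorem \ref{thmBounds} and Theorem \ref{thmCritical}.

\begin{lemma}
  \label{lemSecond}
  Let $Q$ be stationary.
  \begin{enumerate}
  \item[(i)] Suppose that $n_j\to\infty$, $\log^+\mu(n_j)/\log n_j\to\delta^+$, and $\limsup_j v(n_j)=c<\infty$. Then $Q(\gamma^+\ge\delta^+)\ge1/(1+16c)$.
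  \item[(ii)] If $\sum_{n\ge n_0} v(n)/(n\log n)<\infty$ for some $n_0$, then $\gamma^-\ge\delta^-$ almost surely.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In each part we may assume that the expected exponent in question is positive. For $\mu(n)\ge1$ and $v(n)<\infty$, the one-sided Chebyshev inequality gives
  \begin{align}
    \label{Cantelli}
    Q\left(I(n)\le\frac{\mu(n)}{2}\right)
    \le\frac{\sigma^2(n)}{\sigma^2(n)+\mu(n)^2/4}
    \le\frac{16v(n)}{1+16v(n)}.
  \end{align}

  (i) By (\ref{Cantelli}) and the reverse Fatou lemma, with probability at least $1/(1+16c)$ we have $I(n_j)>\mu(n_j)/2$ infinitely often. On this event $\gamma^+\ge\delta^+$.

  (ii) Fix $\rho>1$. The sum of $1/(n\log n)$ over $n\in[2^{\rho^j},2^{\rho^{j+1}})$ has a positive limit as $j\to\infty$. Hence, if $n_j$ minimizes $v$ on this interval, the numbers $v(n_j)$ are summable over large $j$. By (\ref{Cantelli}) and the Borel-Cantelli lemma, almost surely $I(n_j)>\mu(n_j)/2$ for large $j$. For $n_j\le n<n_{j+1}$, Lemma \ref{lemMonotone} then gives $I(n)\ge\mu(n_j)/2-6\log n$, whereas $\log n\le\rho^2\log n_j$. Thus $\gamma^-\ge\delta^-/\rho^2$ almost surely. Now let $\rho$ tend to $1$ along a sequence.
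\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBounds}]
  \emph{Invariance.} Put $A=X_{-n+1}^0$ and $B=X_2^n$. Then
  \begin{align*}
    I(n)&=i(A;B|X_1)+i(A;X_1),\\
    I(n+1)\circ T&=i(A;B|X_1)+i(X_1;B)+i(A,X_1;X_{n+1}^{n+2}|B).
  \end{align*}
  We have $i(A;X_1)\le h(X_1)<\infty$. By Lemma \ref{lemTail}(i), the last two terms of the second line almost surely exceed $-2\log n$ for large $n$. So eventually
  \[
    I(n+1)\circ T\ge I(n)-h(X_1)-4\log n,
  \]
  whence $\gamma^\pm\circ T\ge\gamma^\pm$. The two sides have the same distribution, so they are almost surely equal.

  \emph{Left inequalities in (\ref{Max}).} If $\beta>\delta^+$, then $\sum_j2^{-j\beta}\E I(2^j)_+<\infty$. Thus $2^{-j\beta}I(2^j)_+\to0$ almost surely, and $\gamma^+\le\beta$ by Lemma \ref{lemMonotone}. If $\beta>\delta^-$, the Fatou lemma gives $\E\liminf_nn^{-\beta}I(n)_+=0$, so $\gamma^-\le\beta$ almost surely.

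  \emph{Right inequalities in (\ref{Max}).} If $\epsilon<\delta^+$, then $v(n_j)\to0$ along any sequence realizing $\delta^+$, and Lemma \ref{lemSecond}(i) applies with $c=0$. If $\epsilon<\delta^-$, then $v(n)\le n^{-\eta}$ for some $\eta>0$ and all large $n$, and Lemma \ref{lemSecond}(ii) applies.

  \emph{Inequality (\ref{Two}).} Assume $\epsilon<\beta<\infty$. By (\ref{Increment}), the increment $\Delta_n=I(n+1)-I(n)$ is a sum of two terms of the form
  \[
    i(X_t;B|F)\le h(X_t|F)=h(X_t)-i(X_t;F).
  \]
  The variable $h(X_t)$ is finite and its law does not depend on $t$. Hence, by Lemma \ref{lemTail}(i), there is a $c>0$ such that $Q(\Delta_n\le c)\ge1/4$ for all $n$. The Chebyshev inequality now yields, for large $n$,
  \[
    \mu(n+1)-\mu(n)\le c+2\sqrt{\Var\Delta_n}\le c+2\sigma(n)+2\sigma(n+1).
  \]
  Put $y_n=\sqrt{1+\mu(n)}$. For large $n$ we have $\sigma(n)\le n^{\beta/2}y_n$, so division by $y_n+y_{n+1}$ gives $y_{n+1}-y_n\le c+2(n+1)^{\beta/2}$. Therefore $\mu(n)=O(n^{\beta+2})$.

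  \emph{Finite alphabet.} Let $L=n\log|\mathbb{X}|$. Since $I(n)\le h(X_1^n)$, we have $\mu(n)\le L$. Distinguishing whether $I(n)\le2L$ or not, we also obtain
  \[
    I(n)_+^2\le2L\,I(n)_++4\,(h(X_1^n)-L)_+^2.
  \]
  By Lemma \ref{lemTail}, it follows that $\sigma^2(n)\le2L(\mu(n)+2)+C$. Hence $\epsilon\le1$.
\end{proof}

\noindent\emph{Remark:} One instance of a gap between $\gamma^\pm$ and $\delta^\pm$ can be extracted from earlier work. Let $X_t$ be a function of the state $Y_t$ of a stationary countable Markov chain. Then $I(n)=i(X_{-n+1}^0;Y_0)-i(X_{-n+1}^0;Y_0|X_1^n)$, which is eventually at most $h(Y_0)+2\log n$. So $\gamma^\pm=0$. On the other hand, \cite[Example 3]{D14} gives ergodic processes of this kind with $\delta^\pm\in(0,1)$.

\section{Sources with prescribed information}
\label{secSources}

Our sources consist of levels $k=1,2,\ldots$, where level $k$ operates on the scale $N_k$. We put
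\[
  N_k=2^{k^2},\qquad \K(n)=\{k\ge1:N_k<n^2\}.
\]
Every $k\in\K(n)$ is smaller than $\sqrt{2\log n}$. The following theorem contains all that we will need to know about these sources.

\begin{theorem}
  \label{thmSource}
  Let $b_k\in[0,k]$ and $p_k\in[0,1]$. There exist a B-process over a countable alphabet, independent variables $\xi_k\in\{0,1\}$ with $\E\xi_k=p_k$, and variables $W_k(n)\in[0,N_k^{b_k}]$, jointly independent of $(\xi_k)_{k\ge1}$, such that
  \[
    J(n)=\sum_{k\in\K(n)}\xi_kW_k(n)
    \quad\text{and}\quad
    w_k(n)=\E W_k(n)
  \]
  have the following properties.
  \begin{enumerate}
  \item[(a)] $\norm{I(n)-J(n)}_2\le n^{o(1)}$.
  \item[(b)] $w_k(n)\le C\min\{n,N_k\}^{b_k}$. Moreover, $w_k(n)\ge N_k^{b_k}/4$ for all large $k$ and all $n\ge N_{k+1}$.
  \item[(c)] $\Var W_k(n)\le n^{o(1)}\left(1+w_k(n)+\min\{n,N_k\}^{2b_k-2}\right)$ uniformly in $k\in\K(n)$.
  \end{enumerate}
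  If $b_k\le1$ for all $k$, the process can be chosen binary.
\end{theorem}

We give two constructions. In both, level $k$ has a \emph{memory}, which is a stationary finite Markov chain. Its state includes a \emph{switch} and a \emph{table} of $m_k$ bits, where $N_k^{b_k}/2\le m_k\le N_k^{b_k}$. At each time, independently with probability $2^{-N_k}$, the memory is \emph{refreshed}. The switch is then set to $1$ with probability $p_k$ and to $0$ otherwise, and the table is filled with fair bits, all independently. Between refreshes, the switch and the table do not change.

Different levels are independent, and $\xi_k$ is the switch of level $k$ at time $0$. The state of a memory is determined by its last refresh. Hence the memories are a stationary coding of an IID process, and their states at time $0$ are independent of the refresh times.

In the binary construction, the text itself has to say which table bit is being quoted, as in the Oracle processes of \cite{D21b}. To make room for the quoted bits we use the pattern $0{*}10$, known as a conserved landscape in the theory of invertible cellular automata \cite{TM}.

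\begin{proof}[Proof of Theorem \ref{thmSource} when all $b_k\le1$]
  \emph{Slots.} Call $t$ a slot of a binary sequence $x$ if $(x_{t-1},x_{t+1},x_{t+2})=(0,1,0)$. Let $\phi(x)$ be $x$ with the bits in all slots replaced by $*$. Two slots cannot be at distance $1$ or $2$. Therefore overwriting the bits in slots destroys no slot. It creates none either, since a new slot would lie within distance $2$ of an old one. Thus overwriting slots does not change $\phi(x)$.

  Let $(U_t)_{t\in\mathbb{Z}}$ be IID fair bits, independent of the memories, and let $V=\phi(U)$. The events
  \[
    H_k=\{V_0^{k+5}={*}\,1\,0\,1^{k+2}\,0\}
    =\{U_{-1}=0,\ U_1^{k+5}=1\,0\,1^{k+2}\,0\}
  \]
  are disjoint, and $Q(H_k)=2^{-k-6}$.

  \emph{Addresses.} Put
  \[
    m_k=\lfloor N_k^{b_k}\rfloor,\qquad q_k=2^{-k^2-k-7},\qquad \ell_k=2k^2+2k+17.
  \]
  A value of $V_0^{\ell_k-4}$ fixes at least $(\ell_k-3)/2$ bits of $U$, so it has probability at most $q_k$. Since $Q(H_k)=2N_kq_k$, we can group these values greedily into disjoint events $\Gamma_{k,a}\subset H_k$, $1\le a\le m_k$, with
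  \[
    q_k\le Q(\Gamma_{k,a})\le2q_k.
  \]
  We say that time $t$ has \emph{address} $(k,a)$ if $\Gamma_{k,a}$ holds for the sequence shifted by $t$. This is determined by $V_t^{t+\ell_k-4}$, and hence by the $\ell_k$ bits $U_{t-1}^{t+\ell_k-2}$, which we call the window of $t$. Only slots have addresses, and no slot has more than one.

  \emph{The process.} If $t$ is not a slot of $U$, put $X_t=U_t$. If $t$ has address $(k,a)$ and the switch of level $k$ equals $1$ at time $t$, let $X_t$ be the $a$-th bit of the current table of level $k$. In all other slots put $X_t=0$. This is a binary B-process, and $\phi(X)=V$. Let $W_k(n)$ be the number of addresses of level $k$ that occur both in $(-n,0]$ and in $(0,n]$. It is a function of $U$.

  \emph{Property (b).} Times with disjoint windows receive a given address independently. At most $\ell_k^2$ pairs of times $s\le0<t$ have overlapping windows. Hence
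  \begin{align}
    \label{UpperW}
    w_k(n)\le m_k\left[(2q_kn)^2+2q_k\ell_k^2\right]
    \le4^{-k}m_k(n/N_k)^2+2^{-k}\ell_k^2.
  \end{align}
  Together with $w_k(n)\le m_k$, this gives the upper bound in (b). Next, a given address is absent from an interval of length $n$ with probability at most $(1-q_k)^{\lfloor n/\ell_k\rfloor}$. For $n\ge N_{k+1}$ we have $nq_k\ge2^{k-6}$, so this probability is at most $1/4$ for large $k$. Then $w_k(n)\ge m_k/2$.

  \emph{Property (c).} We use the Efron-Stein inequality \cite[Theorem 3.1]{BLM}. It states that a function $W$ of finitely many independent variables satisfies $\Var W\le\sum_j\E(W-W^{(j)})_+^2$, where $W^{(j)}$ is obtained by resampling the $j$-th variable. Take $W=W_k(n)$. For each counted address choose one occurrence in $(-n,0]$ and one in $(0,n]$. Let $c_j$ be the number of chosen times whose window contains $U_j$. Then $W-W^{(j)}\le c_j\le\ell_k$ and $\sum_jc_j=2\ell_kW$. Thus
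  \begin{align}
    \label{VarW}
    \Var W_k(n)\le2\ell_k^2w_k(n),
  \end{align}
  which implies (c).

  \emph{Property (a).} Let $J'=\sum_{k\ge1}\xi_kW_k(n)$, so that $0\le J'\le n$. For $k\notin\K(n)$, inequality (\ref{UpperW}) gives $w_k(n)\le2^{1-k}\ell_k^2$. Hence $\norm{J'-J(n)}_2\le C$ by (\ref{VarW}), and it suffices to compare $I(n)$ with $J'$.

  Put $\kappa=\lceil6\log n\rceil$ and $\ell=\ell_\kappa$. Call level $k$ \emph{fast} if $N_k\le6\log n$ and \emph{slow} otherwise. The fast tables hold at most $12\log n$ bits in total. Let $G$ be the event that no slow level is refreshed in $(-n,n]$ and that $U$ does not contain $\kappa$ consecutive ones in $(-n,n+\ell]$. Then $Q(G^c)=O(n^{-5})$. On $G$, all addresses occurring in $(-n,n]$ have level at most $\kappa$. Let $S$ consist of
  \begin{itemize}
  \item the indicator of $G$,
  \item the bits $U_t$ with $t$ within distance $\ell$ of $-n$, $0$, or $n$,
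  \item the switches $\xi_k$ with $k\le\kappa$, and the fast tables at time $0$.
  \end{itemize}
  This amounts to $O(\log^2n)$ bits.

  Condition on a value of $S$ for which $G$ holds. Any $\kappa$ consecutive times that include both $0$ and $1$ lie in the part of $U$ fixed by $S$. Hence the conditioning constrains $(U_t)_{t\le0}$, $(U_t)_{t\ge1}$, and each memory separately. The fast memories are Markov chains whose states at time $0$ are given. For the slow memories, only refresh times and switches are constrained. Consequently, the following three objects are conditionally independent:
  \begin{itemize}
  \item $\mathcal{L}$, the bits $U_t$ and the fast memories at times $t\le0$;
  \item $\mathcal{R}$, the bits $U_t$ and the fast memories at times $t\ge1$;
  \item the slow tables at time $0$, which still consist of independent fair bits.
  \end{itemize}

  Call an address $(k,a)$ \emph{live} if $k\le\kappa$ is slow and $\xi_k=1$. Let $A=X_{-n+1}^0$ and $B=X_1^n$. Form $A'$ and $B'$ by replacing each symbol that has a live address with that address. Let $\mathcal{A}$ and $\mathcal{B}$ be the sets of addresses appearing in $A'$ and $B'$. Given $S$, the string $A'$ is a function of $\mathcal{L}$ and the string $B'$ is a function of $\mathcal{R}$.

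  Since $\phi(X)=V$ and $S$ supplies $V$ near the endpoints of the blocks, each block together with $S$ determines the addresses of all its positions. So, given $S$, knowing $A$ is equivalent to knowing $A'$ and the table bits indexed by $\mathcal{A}$. The same holds for $B$. Therefore, on $G$,
  \begin{gather*}
    Q(A|S)=Q(A'|S)\,2^{-|\mathcal{A}|},\qquad
    Q(B|S)=Q(B'|S)\,2^{-|\mathcal{B}|},\\
    Q(A,B|S)=Q(A'|S)\,Q(B'|S)\,2^{-|\mathcal{A}\cup\mathcal{B}|}.
  \end{gather*}
  Thus $i(A;B|S)=|\mathcal{A}\cap\mathcal{B}|$ on $G$. This differs from $J'$ only by the contribution of the fast levels, which is at most $12\log n$.

  Finally, Lemma \ref{lemTail}(ii), applied with $B$ as the conditioning variable, gives $\norm{I(n)}_4=O(n)$. By the same lemma and the H\"older inequality,
  \begin{align*}
    \norm{I(n)-J'}_2
    &\le\norm{I(n)-i(A;B|S)}_2+12\log n+\norm{I(n)-J'}_4\,Q(G^c)^{1/4}\\
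    &=O(\log^2n).\qedhere
  \end{align*}
\end{proof}

For exponents above $1$, a single symbol must quote many bits, and random addresses would produce too much variance. We read the tables cyclically instead. Independent clocks with random phases appear also in the multiperiodic processes of \cite{D23b}.

\begin{proof}[Proof of Theorem \ref{thmSource} in general]
  Let $L_k$ be the largest power of two not exceeding $\min\{N_k^{b_k},2^{-k}N_k\}$. Put $s_k=\lfloor N_k^{b_k}/L_k\rfloor$ and $m_k=L_ks_k$. Then $s_k\le1+2^kN_k^{b_k-1}$. We regard the table of level $k$ as $L_k$ words of $s_k$ bits each.

  We add to the memory a pointer on the cycle $\mathbb{Z}/2N_k\mathbb{Z}$. It is drawn uniformly at each refresh and advances by one at all other times. Mark $L_k$ equally spaced points of the cycle. If at time $t$ the switch equals $1$ and the pointer is at the $a$-th mark, let $Y_{k,t}$ be the pair consisting of $a$ and the $a$-th word. Otherwise let $Y_{k,t}$ be a blank.

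  Put $X_t=(Y_{k,t})_{k\ge1}$. Since $Y_{k,t}$ is nonblank with probability at most $2^{-k-1}$, the symbol $X_t$ almost surely has finitely many nonblank entries. So this is a B-process over a countable alphabet. By independence of the levels, $I(n)=\sum_kI_k(n)$, where $I_k(n)$ is the pointwise mutual information of the process $(Y_{k,t})_{t\in\mathbb{Z}}$.

  Let $\Phi_k$ be the pointer at time $0$. Define $W_k(n)$ as $s_k$ times the number of marks common to the arcs $(\Phi_k-n,\Phi_k]$ and $(\Phi_k,\Phi_k+n]$. Then $W_k(n)=0$ for $n\le N_k$ and $W_k(n)=m_k$ for $n\ge2N_k$, which gives (b). For $N_k<n<2N_k$, the two arcs meet in a single arc of length $2n-2N_k$. So $W_k(n)$ takes at most two values, which differ by $s_k$, and $\Var W_k(n)\le s_k^2$. Since $4^k\le n^{o(1)}$ for $k\in\K(n)$, we obtain (c).

  It remains to show (a). The two blocks of level $k$ are independent given its whole memory at time $0$. Hence Lemma \ref{lemTail}(ii) gives $\norm{I_k(n)}_8\le C(m_k+k^2)\le C2^{k^3}$. Let $G_k$ be the event that level $k$ is not refreshed in $(-n,n]$. Let $S_k$ consist of $\xi_k$, $\Phi_k$, and the indicator of $G_k$, which is $k^2+3$ bits. On $G_k$, given $S_k$, each block lists the table words at a known set of marks. So the conditional information density of the blocks equals $\xi_kW_k(n)$. By Lemma \ref{lemTail}(ii) and the H\"older inequality,
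  \begin{align}
    \label{LevelError}
    \norm{I_k(n)-\xi_kW_k(n)}_4
    \le Ck^2+C2^{k^3}\min\{1,2n2^{-N_k}\}^{1/8}
    \le Ck^2+n^{o(1)}.
  \end{align}
  The last bound is uniform in $k$. Indeed, if $N_k\le2\log n$, then $k^3\le(1+\log\log n)^{3/2}$, and otherwise $n2^{-N_k}\le2^{-N_k/2}$.

  The sum of (\ref{LevelError}) over $k\le6\log n$ is $n^{o(1)}$. For $k>6\log n$ we have $W_k(n)=0$. Moreover, outside an event of probability at most $n2^{-k}$, level $k$ is blank throughout $(-n,n]$, and then $|I_k(n)|\le Cn2^{-k}$. Thus
  \[
    \norm{I_k(n)}_2\le Cn2^{-k}+\left(Ck^2+n^{o(1)}\right)(n2^{-k})^{1/4},
  \]
  and the sum of these terms over $k>6\log n$ is bounded. Since $W_k(n)=0$ for all $k\notin\K(n)$, property (a) follows.
\end{proof}

\section{Exponents of the constructed sources}
\label{secEvaluation}

We first record some consequences of Theorem \ref{thmSource}. Sums involving $W_k(n)$ or $w_k(n)$ run over $k\in\K(n)$. Conditioning on the switches, we obtain
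\begin{align}
  \label{Moments}
  \E J(n)=\sum_kp_kw_k(n),\qquad
  \Var J(n)=\sum_kp_k(1-p_k)w_k(n)^2+R(n),
\end{align}
where $R(n)$ is the expected conditional variance. By the Cauchy-Schwarz inequality, $0\le R(n)\le|\K(n)|\sum_kp_k\Var W_k(n)$. Hence (c) gives
\begin{align}
  \label{Remainder}
  R(n)\le n^{o(1)}\Bigl(1+\E J(n)+\max_{k\in\K(n)}p_k\min\{n,N_k\}^{2b_k-2}\Bigr).
\end{align}
Property (a) implies
\begin{align}
  \label{Transfer}
  |\mu(n)-\E J(n)|\le n^{o(1)},\qquad
  |\sigma(n)-\sqrt{\Var J(n)}|\le n^{o(1)}.
\end{align}
Finally, by the Markov inequality and the Borel-Cantelli lemma, any integrable variables $Z(n)$ almost surely satisfy
\begin{align}
  \label{Dyadic}
  |Z(n)|\le(\log n)^2\E|Z(n)|\quad\text{for all large powers of two } n.
\end{align}
We apply this to $I(n)-J(n)$. In view of Lemma \ref{lemMonotone}, the exponents $\gamma^\pm$ are then almost surely the upper and lower limits of $\log^+J(n)/\log n$ along powers of two.

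To prove Theorem \ref{thmRange}, we let the exponents oscillate very slowly between their lower and upper values. Put $\lambda(n)=\log\log\log n$ for $n\ge4$ and $\lambda(n)=0$ otherwise. Call a function $f$ \emph{tame} if $f(n)=F(\lambda(n))$, where $F\ge0$ and, on each interval $[0,x]$, both $F$ and its Lipschitz constant are at most $C(1+x)$.

\begin{lemma}
  \label{lemTame}
  If $f$ is tame, then $\min\{n,N_k\}^{f(N_k)}\le n^{f(n)+o(1)}$ uniformly in $k\in\K(n)$. If $k$ is the largest number of a given parity with $N_{k+1}\le n$, then $N_k^{f(N_k)}=n^{f(n)+o(1)}$.
\end{lemma}
\begin{proof}
  Write $\lambda=\lambda(n)$. If $N_k<n^{1/\lambda^2}$, then $N_k^{f(N_k)}\le n^{C/\lambda}$. If $n^{1/\lambda^2}\le N_k<n^2$, then $|\lambda(N_k)-\lambda|=O(2^{-\lambda}\log\lambda)$, so $f(N_k)=f(n)+o(1)$ uniformly. This proves the first claim. For the second, note in addition that $\log N_k=\log n-O(\sqrt{\log n})$ and $f(n)=o(\sqrt{\log n})$.
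\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRange}]
  With $\lambda=\lambda(n)$, define the tame functions
  \begin{align*}
    g&=\min\{g^-,\lambda\}\cos^2\lambda+\min\{g^+,\lambda\}\sin^2\lambda,
    & e&=\min\{e^*,\lambda\},\\
    \tilde d&=\min\{d^-,\lambda\}\cos^2\lambda+\min\{d^+,\lambda\}\sin^2\lambda,
    & d&=\max\{g,\min\{\tilde d,e\}\}.
  \end{align*}
  They satisfy
  \begin{align}
    \label{Pointwise}
    g\le d\le\max\{g,e\},\qquad g\le e+2.
  \end{align}
  By (\ref{Admissible}) we have $\max\{g^\pm,\min\{d^\pm,e^*\}\}=d^\pm$. Hence $d$ lies between $\min\{d^-,\lambda\}$ and $\min\{d^+,\lambda\}$, and it takes these values when $\sin\lambda=0$ and when $\cos\lambda=0$, respectively. So, as $\lambda\to\infty$, the lower and upper limits of $d$ are $d^-$ and $d^+$, those of $g$ are $g^-$ and $g^+$, and $e\to e^*$. These limits are the same along all $n$ and along powers of two, because $\lambda(2n)-\lambda(n)=o(1/\lambda(n))$.

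  We apply Theorem \ref{thmSource} with the following parameters, where $g$, $d$, and $e$ are evaluated at $N_k$:
  \begin{align*}
    b_k&=g, & p_k&=1 &&\text{for even } k,\\
    b_k&=\max\{d,e\}, & p_k&=k^{-2}N_k^{-|d-e|} &&\text{for odd } k.
  \end{align*}
  We have $b_k\le\lambda(N_k)\le k$. If $d^+\le1$ and $e^*\le1$, then all $b_k\le1$ and we take the binary process. For odd $k$,
  \[
    b_k-|d-e|=\min\{d,e\},\qquad 2b_k-|d-e|=d+e,
  \]
  and $p_k\le\min\{n,N_k\}^{-|d-e|}$. From now on, functions in an exponent of $n$ are evaluated at $n$. Property (b) and Lemma \ref{lemTame} yield
  \begin{gather*}
    \sum_{k\text{ even}}w_k(n)=n^{g+o(1)},\qquad
    \sum_{k\text{ odd}}p_kw_k(n)=n^{\min\{d,e\}+o(1)},\\
    \sum_kp_k(1-p_k)w_k(n)^2=n^{d+e+o(1)}.
  \end{gather*}
  Here each sum has $n^{o(1)}$ terms, and each lower bound comes from the single term named in the lemma.

  By (\ref{Pointwise}), we have $\max\{g,\min\{d,e\}\}=d$, so $\E J(n)=n^{d+o(1)}$. We also have $2g-2\le d+e$. Hence, for both parities of $k$,
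  \[
    p_k\min\{n,N_k\}^{2b_k-2}\le\min\{n,N_k\}^{d(N_k)+e(N_k)}\le n^{d+e+o(1)}.
  \]
  Thus (\ref{Moments}) and (\ref{Remainder}) give $\Var J(n)=n^{d+e+o(1)}$. By (\ref{Transfer}),
  \[
    1+\mu(n)=n^{d+o(1)},\qquad 1+\sigma^2(n)=n^{d+e+o(1)}.
  \]
  Consequently $\delta^\pm=d^\pm$ and $\epsilon=e^*$.

  Since $p_k\le k^{-2}$ for odd $k$, almost surely only finitely many odd $k$ have $\xi_k=1$. So $J(n)$ differs from $J_0(n)=\sum_{k\text{ even}}W_k(n)$ by an amount that is almost surely bounded in $n$. We have $\E J_0(n)=n^{g+o(1)}$, whereas (c) and Lemma \ref{lemTame} give $\Var J_0(n)\le n^{\max\{g,2g-2\}+o(1)}$. By (\ref{Dyadic}), almost surely along powers of two,
  \[
    |J_0(n)-\E J_0(n)|\le n^{\max\{g/2,\,g-1\}+o(1)}.
  \]
  Fix $\eta>0$. Where $g(n)\ge\eta$, this deviation is negligible compared with $\E J_0(n)$. Where $g(n)<\eta$, we have $1\le1+J_0(n)\le n^{\eta+o(1)}$. As $\eta$ is arbitrary, $1+J_0(n)=n^{g+o(1)}$ along powers of two. Hence $\gamma^\pm=g^\pm$ almost surely.
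\end{proof}

The same sources show that the two conditions of Lemma \ref{lemSecond} are exact.

\begin{proof}[Proof of Theorem \ref{thmCritical}]
  If $u$ is bounded, Lemma \ref{lemSecond}(i) gives $\gamma^+\ge\delta^+$ with positive probability. By Theorem \ref{thmBounds}, $\gamma^+$ is constant and at most $\delta^+$, so $\gamma^+=\delta^+$. Sufficiency in (ii) follows from Lemma \ref{lemSecond}(ii) and (\ref{Max}).

  For necessity we use the binary sources of Theorem \ref{thmSource}. In both examples below, $\E J(n)\ge n^{1/4-o(1)}$, and (\ref{Remainder}) reduces to $R(n)\le n^{o(1)}\E J(n)$. Recall that $u(n)=n^{o(1)}$. By (\ref{Moments}) and (\ref{Transfer}), the bound $v(n)=O(u(n))$ will therefore follow from
  \begin{align}
    \label{Goal}
    \sum_kp_k(1-p_k)w_k(n)^2\le Cu(n)(\E J(n))^2+C\E J(n).
  \end{align}

  (i) Let $u$ be unbounded, so that $u(n)\to\infty$. Choose odd numbers $k_1<k_2<\cdots$ so large that $u(n)\ge j^2$ whenever $k_j\in\K(n)$. For even $k$ put $b_k=1/2$ and $p_k=1$. For odd $k$ put $b_k=1$, with $p_{k_j}=j^{-2}$ and $p_k=0$ otherwise.

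  The even levels contribute $n^{1/2+o(1)}$ to $\E J(n)$. For $k=k_j\in\K(n)$ we have $p_kw_k(n)^2\le u(n)(p_kw_k(n))^2$, which gives (\ref{Goal}). At $n=N_{k_j+1}$, with $j$ large, property (b) yields $\E J(n)\ge N_{k_j}/(4j^2)=n^{1-o(1)}$. So $\delta^+=1$. On the other hand, almost surely only finitely many odd $k$ have $\xi_k=1$. Applying (\ref{Dyadic}) to the even levels, we get $\gamma^+\le1/2$.

  (ii) Let the series diverge. We may assume that $u$ is nonincreasing, since otherwise we can replace it with the constant $u(1)$. Put
  \[
    n_j=N_{2^j}=2^{4^j},\qquad u_j=\min\{1/2,u(n_{j+2})\}.
  \]
  The sums of $1/(n\log n)$ over $n_j\le n<n_{j+1}$ are bounded, so $\sum_ju_j=\infty$. Take $b_k=1$ for all $k$, with $p_{2^j}=1-u_j$ and $p_k=0$ otherwise.

  Given a large $n$, let $j$ be the largest index with $N_{2^j+1}\le n$. Then $n\le n_j^{4+o(1)}$ and $n\le n_{j+2}$. By (b), we have $\E J(n)\ge n_j/8\ge n^{1/4-o(1)}$, so $\delta^-\ge1/4$. The levels $k=2^i$ with $i\ge j$ have $1-p_k\le u(n)$ and $p_k\ge1/2$. They contribute at most $4u(n)(\E J(n))^2$ to the left side of (\ref{Goal}). The levels with $i<j$ contribute at most $(2n_{j-1})^2=4n_j^{1/2}\le C\E J(n)$. Thus (\ref{Goal}) holds.

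  By the second Borel-Cantelli lemma, almost surely $\xi_{2^j}=0$ for infinitely many $j$. For such $j$ take $n=n_j^2$, which is a power of two. Then $\K(n)=\{k:k<2^{j+1}\}$, and hence
  \[
    J(n)\le\sum_{i<j}n_i\le2n_{j-1}=2n^{1/8}.
  \]
  Therefore $\gamma^-\le1/8<\delta^-$ almost surely.
\end{proof}

\end{document}
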